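\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Bias of Root Numbers at Cubic Level]{An Elementary Proof of the Bias of Root Numbers at Cubic Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11E41}
\keywords{root numbers, newforms, Fricke involution, Poincar\'e series}

\begin{document}

\begin{abstract}
For squarefree $N>1$ and $k>1$, Pi and Qi expressed the sum of the root numbers of the newforms of weight $2k$ and level $N^3$ in terms of $\varphi(N)$ and the class number of $\Q(\sqrt{-N})$. We give a short proof of their theorem, the cases $N=2,3$ included, that needs neither a trace formula nor the Riemann--Roch theorem. The main step is to multiply by a modular function that changes sign under the Fricke involution.
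\end{abstract}

\maketitle

\section{Introduction}

Write $S_{2k}(M)$ for the space of cusp forms of weight $2k$ on $\Gamma_0(M)$, and $H^{\star}_{2k}(M)$ for its set of normalized newforms. The $L$-function of a newform $f$ satisfies a functional equation with a sign $\epsilon_f=\pm1$, called the root number. If $H^{\pm}_{2k}(M)$ is the set of newforms with $\epsilon_f=\pm1$, then the \emph{bias} at level $M$ is
\[
B(M)=|H^{+}_{2k}(M)|-|H^{-}_{2k}(M)|=\sum_{f\in H^{\star}_{2k}(M)}\epsilon_f .
\]

For squarefree level $N>1$, Iwaniec, Luo, and Sarnak \cite[Corollary 2.14]{ILS} showed that the two signs are asymptotically equally frequent. K.~Martin \cite{Martin-18} then found that $+1$ is nevertheless favored: if $N>3$ and $k>1$, then $B(N)=c_Nh(D_{-N})$. Here $D_{-N}$ and $h(D_{-N})$ are the discriminant and the class number of $\Q(\sqrt{-N})$, and
\begin{equation}\label{eq:cN}
c_N=\begin{cases}
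1/2, & \text{if } N\equiv1,2 \pmod 4,\\
1, & \text{if } N\equiv7 \pmod 8,\\
2, & \text{if } N\equiv3 \pmod 8.
\end{cases}
\end{equation}
Pi and Qi \cite{PQ} determined $B(N^3)$ by evaluating a signed moment of symmetric square $L$-functions with a Petersson formula. Their result was recovered and extended by Luo, Pi, and Wu \cite{LPW} with the Jacquet--Zagier trace formula, and by Knightly \cite{Knightly} with the simple trace formula.

The simplest earlier proof known to us is that of K.~Martin \cite{Martin-23}, who treats all levels. He reduces the problem to the trace of the Fricke involution on the full space $S_{2k}(M)$. This trace carries the substance of the theorem, and he takes it from the trace formula of Yamauchi \cite{Yamauchi} and Skoruppa--Zagier \cite{SZ}, noting that the dimension formulas of Zhang and Zhou \cite{ZZ} for Fricke groups would also serve. The trace is accessible through geometry as well. In weight $2$, Helfgott \cite[\S A.4]{Helfgott} had already computed the sum of the root numbers from the genera of $X_0(M)$ and its Fricke quotient. In higher weight one may invoke the holomorphic Lefschetz formula of Eichler and Atiyah--Bott \cite{AB}, as is done for Atkin--Lehner involutions in \cite[\S 6.5]{Cho}.

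\subsection*{Main results}

We prove the theorem of Pi and Qi without any of these tools.

\begin{thm}[{\cite[Theorem 1.1]{PQ}}]\label{thm:main}
Let $N>1$ be squarefree, let $k>1$, and let $\varphi$ be Euler's function. If $N>3$, then
\[
B(N^3)=c_N\,\varphi(N)\,h(D_{-N}).
\]
In the two remaining cases,
\[
B(8)=\begin{cases}0, & \text{if } k\equiv0,1 \pmod 4,\\ 1, & \text{if } k\equiv2,3 \pmod 4,\end{cases}
\qquad
B(27)=\begin{cases}1, & \text{if } k\equiv0,1 \pmod 3,\\ 2, & \text{if } k\equiv2 \pmod 3.\end{cases}
\]
\end{thm}

The idea is as follows. The function
\begin{equation}\label{eq:g}
g(z)=\frac{j(z)-j(Mz)}{j(z)+j(Mz)}
\end{equation}
changes sign under the Fricke involution, and it equals $\pm1$ at every cusp if $M$ is not a square. If it had no zeros or poles, multiplication by $g$ would interchange the two eigenspaces in $S_{2k}(M)$, and the trace would vanish. The trace therefore comes entirely from the zeros and poles of $g$. Those that are moved by the involution contribute nothing, and each fixed point contributes $\pm1/2$.

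The only estimate needed to carry this out is the convergence of $\sum|c\tau+d|^{-2k}$, which is where we use $k>1$. No dimension or genus is computed, and the same argument covers $N=2,3$. We quote the Atkin--Lehner theory of newforms and Gauss' formula for the class number of an order, both of which are also used in \cite{Martin-23}, and the fact that $\Gamma_0(2)$ and $\Gamma_0(3)$ each have one elliptic point.

Our contribution is the argument of \S\ref{sec:trace}. The formula that it proves, Theorem \ref{thm:trace}, is a special case of the holomorphic Lefschetz formula, and multiplying by an eigenfunction is an elementary form of the localization principle of equivariant $K$-theory \cite{Segal}. The three lemmas of \S\ref{sec:prelim} are known; we include their short proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $k>1$ and $M>1$ are integers, and $z=x+iy$ lies in the upper half-plane $\HH$. Limits as $y\to\infty$ are understood to be uniform in $x$. For a real matrix $\gamma=\sm abcd$ of positive determinant, put
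\[
(f|\gamma)(z)=(\det\gamma)^k(cz+d)^{-2k}f(\gamma z)=\gamma'(z)^kf(\gamma z).
\]
Let $\Gamma=\Gamma_0(M)$ and $W=W_M=\sm0{-1}M0$. Since $W$ normalizes $\Gamma$ and $W^2=-M$, it acts as an involution on $S_{2k}(M)$ and on $\Gamma\backslash\HH$. Let $\Fix(M)$ be the set of its fixed points on $\Gamma\backslash\HH$. We use the same letter for a point of $\HH$ and for its orbit.

Given $\tau\in\HH$, we work in the coordinate
\[
u=u(z)=\frac{z-\tau}{z-\bar\tau},
\]
in which the automorphisms of $\HH$ fixing $\tau$ are rotations. Let $r=r(\tau)$ be the order of the stabilizer of $\tau$ in $\Gamma/\{\pm1\}$. This stabilizer multiplies $u$ by the $r$-th roots of unity. If $\tau\in\Fix(M)$, then its stabilizer in the group of transformations induced by $\Gamma\cup W\Gamma$ has order $2r$. Hence there is a matrix $\rho\in W\Gamma$ with
\begin{equation}\label{eq:rho}
u(\rho z)=e^{\pi i/r}u(z).
\end{equation}

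\subsection{Removing the oldforms}

Write $\tr(W,V)$ for the trace of $W$ on a space $V$, and set
\[
t(M)=(-1)^k\tr\big(W,S_{2k}(M)\big).
\]
The following reduction is the one used in \cite[pp.~132--133]{SZ} and \cite[\S3]{Martin-23}.

\begin{lemma}\label{lem:new}
For squarefree $N>1$ and $m\geqslant1$, we have
\[
B(Nm^2)=\sum_{d\mid m}\mu(m/d)\,t(Nd^2).
\]
\end{lemma}

\begin{proof}
By \cite[Theorems 3 and 5]{AL} and Hecke's functional equation, the forms $f_a(z)=a^kf(az)$, with $f\in H^\star_{2k}(L)$ and $aL\mid M$, are a basis of $S_{2k}(M)$, and $f|W_L=(-1)^k\epsilon_ff$. If $M=abL$, then $\sm a001W_M=aW_L\sm b001$, so that $f_a|W_M=(-1)^k\epsilon_ff_b$. Only the forms with $a=b$ contribute to the trace, whence $t(M)=\sum_{a^2\mid M}B(M/a^2)$. Thus $t(Nm^2)=\sum_{d\mid m}B(Nd^2)$, and M\"obius inversion applies.
\end{proof}

\subsection{Poincar\'e series with poles}

Let $\mathcal M$ be the space of meromorphic functions $f$ on $\HH$ such that $f|\gamma=f$ for all $\gamma\in\Gamma$, and $(f|\sigma)(z)\to0$ as $y\to\infty$ for all $\sigma\in\SL$. Its holomorphic members form $S_{2k}(M)$.

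Fix $\tau\in\HH$. For $n\in\Z$, the function
\[
\psi_n(z)=(z-\bar\tau)^{-2k}u^{n-k}
\]
has order $n-k$ at $\tau$. It is a constant multiple of $u^n(u'/u)^k$, so
\begin{equation}\label{eq:rot}
\psi_n|\gamma=\zeta^n\psi_n\qquad\text{if } u(\gamma z)=\zeta u(z).
\end{equation}
Every $f\in\mathcal M$ has a unique Laurent expansion $\sum_na_n\psi_n$ near $\tau$, and by \eqref{eq:rot} only multiples $n$ of $r$ occur in it. The terms with $n<k$ form the \emph{principal part} of $f$ at $\tau$. Poincar\'e's construction \cite{Poincare} shows that there is no other restriction on principal parts.

\begin{lemma}\label{lem:poincare}
If $n<k$ and $r\mid n$, then there is a function in $\mathcal M$ that has principal part $\psi_n$ at $\tau$ and no poles outside $\Gamma\tau$.
\end{lemma}

\begin{proof}
We take $P=\frac1{2r}\sum_{\gamma\in\Gamma}\psi_n|\gamma$. For any $\gamma=\sm abcd\in\SL$,
\[
\big|(\psi_n|\gamma^{-1})(z)\big|=\frac1{|c\tau+d|^{2k}}\cdot\frac1{|z-\gamma\bar\tau|^{2k}}\cdot\left|\frac{z-\gamma\bar\tau}{z-\gamma\tau}\right|^{k-n}.
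\]
The third factor is at most $2^{k-n}$ unless $\gamma\tau$ is within hyperbolic distance $\log3$ of $z$. This happens for only finitely many $\gamma$ when $z$ ranges over a compact set, and for none when $y$ is large, since $\operatorname{Im}\gamma\tau$ is bounded above. For fixed $(c,d)$, the points $\gamma\bar\tau$ are the translates $w+m$, $m\in\Z$, of a point with $0\leqslant\operatorname{Re}w<1$ and $\operatorname{Im}w<0$. So the second factor is $O((1+|m|)^{-2k})$ on compact sets, uniformly in $(c,d)$, and its sum over $m$ is at most $2\sum_{m\geqslant0}(m^2+y^2)^{-k}$, which tends to $0$ as $y\to\infty$. The first factor is summable over $(c,d)$ because $k>1$.

Hence the series converges absolutely and uniformly on each compact set once finitely many terms are removed, and $P|\sigma\to0$ for every $\sigma\in\SL$. Thus $P\in\mathcal M$. No term has a pole outside $\Gamma\tau$. The terms with a pole at $\tau$ are the $2r$ terms with $\gamma\tau=\tau$, and each of them equals $\psi_n$ by \eqref{eq:rot}.
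\end{proof}

\subsection{Fixed points and class numbers}

For a discriminant $\varDelta<0$, let $h(\varDelta)$ be the number of $\SL$-classes of primitive positive definite binary quadratic forms of discriminant $\varDelta$. If $D<0$ is fundamental, then $h(D)$ is the class number of $\Q(\sqrt D)$, and Gauss' formula \cite[Theorem 7.24, Corollary 7.28]{Cox} states that
\begin{equation}\label{eq:gauss}
h(Dq^2)=\frac{2h(D)}{w(D)}\,q\prod_{p\mid q}\Big(1-\frac{\chi_D(p)}p\Big),\qquad q>1.
\end{equation}
Here $\chi_D$ is the Kronecker symbol, $w(-3)=6$, $w(-4)=4$, and $w(D)=2$ otherwise. Put
\[
F(M)=\begin{cases}h(-4M)+h(-M), & \text{if } M\equiv3\pmod4,\\ h(-4M), & \text{otherwise.}\end{cases}
\]
The following count goes back to Fricke; see \cite{Ogg}.

\begin{lemma}\label{lem:fix}
If $M>3$, then $\Fix(M)$ consists of $F(M)$ points, all with $r=1$. If $M=2$ or $3$, it consists of two points, one with $r=1$ and one with $r=M$.
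\end{lemma}

\begin{proof}
We first show, for every $M>1$, that exactly $F(M)$ fixed points have $r$ odd. Let $\mathcal Q$ be the set of integer matrices $\gamma=\sm{-b}{-c}{a}{b}$ with $\det\gamma=M$, $a>0$, and $\gcd(a,b,c)=1$. Conjugation by $\SL$ corresponds to equivalence of the quadratic forms $\det(v,\gamma v)=av_1^2+2bv_1v_2+cv_2^2$. These are the primitive positive forms of discriminant $-4M$, together with twice the primitive positive forms of discriminant $-M$ if $M\equiv3\pmod4$. So $\mathcal Q$ consists of $F(M)$ conjugacy classes.

By \eqref{eq:rho}, a point $\tau$ is a fixed point with $r$ odd if and only if the half-turn about $\tau$ is induced by an element of $W\Gamma$. Half-turns are given by the matrices of trace zero, and those in $W\Gamma$ belong to $\mathcal Q$ after a unique choice of sign. So we must count the $\Gamma$-conjugacy classes in $\mathcal Q\cap W\Gamma$.

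Now $\Gamma$ is the stabilizer in $\SL$ of the lattice $\Lambda=W\Z^2=\Z\oplus M\Z$. A matrix $\gamma\in\mathcal Q$ lies in $W\Gamma$ if and only if $\gamma\Z^2=\Lambda$. Indeed, this condition is clearly necessary, and it implies $\gamma\Lambda=\gamma^2\Z^2=M\Z^2=W\Lambda$, so that $W^{-1}\gamma$ preserves both $\Z^2$ and $\Lambda$. Hence, for $\gamma\in\mathcal Q$ and $\sigma\in\SL$,
\[
\sigma^{-1}\gamma\sigma\in W\Gamma\iff\sigma\Lambda=\gamma\Z^2 .
\]
Such $\sigma$ exist because $\gamma$ has elementary divisors $1$ and $M$, and they form a single coset $\sigma\Gamma$. So each of the $F(M)$ classes in $\mathcal Q$ meets $W\Gamma$ in exactly one $\Gamma$-class, as required.

The matrix $\rho$ in \eqref{eq:rho} is elliptic, so $(\tr\rho)^2<4M$, and $M\mid\tr\rho$ because $\rho\in W\Gamma$. If $M>3$, this forces $\tr\rho=0$, that is, $r=1$. If $M=2$ or $3$, then $\Gamma\backslash\HH$ has exactly one point with $r>1$, and $r=M$ there \cite[Corollary 3.7.2]{DS}. Being unique, this point is fixed by $W$. Since $F(2)=1$ and $F(3)=2$, there is exactly one other fixed point in either case.
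\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The following formula will be established in \S\ref{sec:trace}.

\begin{thm}\label{thm:trace}
If $M$ is not a square and $k>1$, then
\[
\tr\big(W,S_{2k}(M)\big)=\frac12\sum_{\tau\in\Fix(M)}(-1)^{\lceil k/r(\tau)\rceil}.
\]
\end{thm}

Together with Lemma \ref{lem:fix}, it gives, for non-square $M$,
\begin{equation}\label{eq:t}
t(M)=\begin{cases}\frac12F(M), & \text{if } M>3,\\[2pt] \frac12\big(1+(-1)^{k-\lceil k/M\rceil}\big), & \text{if } M=2,3.\end{cases}
\end{equation}

Suppose that $N>3$. Let $D=D_{-N}$ and $d\mid N$, so that $w(D)=2$ and $\chi_D(p)=0$ for every $p\mid d$. If $N\equiv1,2\pmod4$, then $D=-4N$ and $Nd^2\not\equiv3\pmod4$, and \eqref{eq:gauss} gives
\[
F(Nd^2)=h(Dd^2)=d\,h(D).
\]
If $N\equiv3\pmod4$, then $D=-N$ and $d$ is odd, and \eqref{eq:gauss} gives
\[
F(Nd^2)=h(4Dd^2)+h(Dd^2)=\big(3-\chi_D(2)\big)\,d\,h(D),
\]
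where $\chi_D(2)=1$ or $-1$ according as $N\equiv7$ or $3\pmod8$. By \eqref{eq:cN} and \eqref{eq:t}, we have $t(Nd^2)=c_N\,d\,h(D)$ in every case. Lemma \ref{lem:new} now yields
\[
B(N^3)=c_Nh(D)\sum_{d\mid N}\mu(N/d)\,d=c_N\,\varphi(N)\,h(D).
\]

For $N=2$ or $3$, Lemma \ref{lem:new} reads $B(N^3)=t(N^3)-t(N)$. By \eqref{eq:gauss}, $F(8)=h(-32)=2$ and $F(27)=h(-108)+h(-27)=3+1$. Hence, by \eqref{eq:t},
\[
B(8)=\frac{1-(-1)^{\lfloor k/2\rfloor}}2,\qquad B(27)=\frac{3-(-1)^{\lfloor 2k/3\rfloor}}2 .
\]
These are the stated values, since $\lfloor k/2\rfloor$ is odd exactly when $k\equiv2,3\pmod4$, and $\lfloor2k/3\rfloor$ is odd exactly when $k\equiv2\pmod3$. \qed

\begin{remark}
For $N>3$, the same lines give $B(Nm^2)=c_N\varphi(m)h(D_{-N})$ whenever every prime factor of $m$ divides $N$. This case of \cite[Theorem 1.2]{Martin-23} includes the squarefree formula quoted in the Introduction.
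\end{remark}

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

Write $S=S_{2k}(M)$, and let $g$ be the $\Gamma$-invariant function \eqref{eq:g}. Since $j(Mz)=j(Wz)$, we have $g(Wz)=-g(z)$. For $\sigma\in\SL$, write
\[
W\sigma=\sigma_1\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad\sigma_1\in\SL,\quad a,d>0,\quad ad=M.
\]
This shows that $W$ preserves $\mathcal M$, and that $|j(W\sigma z)|\sim e^{2\pi ay/d}$ as $y\to\infty$, whereas $|j(\sigma z)|\sim e^{2\pi y}$. As $M$ is not a square, $a\neq d$, and therefore $g(\sigma z)\to\pm1$. It follows that $g$ has finitely many zeros and poles on $\Gamma\backslash\HH$, and that multiplication by $g$ is a bijection of $\mathcal M$ that anticommutes with $W$.

Consider the $W$-stable vector space
\[
V(g)=\{f\in\mathcal M:\ f\text{ and }gf\text{ have no common pole}\}.
\]
Thus $f\in V(g)$ may have poles only at the zeros $\tau$ of $g$, of order at most $\ord_\tau g$. In particular, $V(g)$ contains $S$ and has finite dimension. By the symmetry of the definition, $f\mapsto gf$ maps $V(g)$ onto $V(1/g)$. Hence
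\begin{equation}\label{eq:cancel}
\tr\big(W,V(g)\big)+\tr\big(W,V(1/g)\big)=0.
\end{equation}

We now compute the trace on $V(g)/S$. Let $\tau\in\Gamma\backslash\HH$ be a zero of $g$. Near $\tau$, the function $g$ is a power series in $u^r$, so $\ord_\tau g=rm$ with an integer $m\geqslant1$. Let $V_\tau$ consist of the $f\in V(g)$ with no poles outside $\Gamma\tau$. By Lemma \ref{lem:poincare},
\[
V(g)/S=\bigoplus_{g(\tau)=0}V_\tau/S,
\]
and taking principal parts identifies $V_\tau/S$ with the span of the $\psi_{rl}$ for which $-rm\leqslant rl-k<0$, that is,
\begin{equation}\label{eq:range}
l=\lceil k/r\rceil-1,\ \dots,\ \lceil k/r\rceil-m .
\end{equation}
Since $W$ carries $V_\tau$ onto $V_{W\tau}$, only the points of $\Fix(M)$ contribute to the trace. At such a point $f|W=f|\rho$, with $\rho$ as in \eqref{eq:rho}, and $\psi_{rl}|\rho=(-1)^l\psi_{rl}$ by \eqref{eq:rot}. Moreover, $g(\rho z)=-g(z)$, while $\rho$ multiplies the leading term $u^{rm}$ by $(-1)^m$. So $m$ is odd, and the sum of the alternating signs $(-1)^l$ over \eqref{eq:range} is its first term, $-(-1)^{\lceil k/r\rceil}$. Therefore
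\begin{equation}\label{eq:local}
\tr\big(W,V(g)\big)=\tr(W,S)-\sum_{\substack{\tau\in\Fix(M)\\ g(\tau)=0}}(-1)^{\lceil k/r(\tau)\rceil}.
\end{equation}
The same argument proves \eqref{eq:local} with $1/g$ in place of $g$.

Finally, $g(\tau)=-g(\tau)$ in $\mathbb C\cup\{\infty\}$ for every $\tau\in\Fix(M)$, so each fixed point is a zero of exactly one of $g$ and $1/g$. Adding the two versions of \eqref{eq:local} and using \eqref{eq:cancel}, we obtain
\[
0=2\tr(W,S)-\sum_{\tau\in\Fix(M)}(-1)^{\lceil k/r(\tau)\rceil},
\]
which is Theorem \ref{thm:trace}. \qed

\end{document}
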